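\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Syzygy bundles of arbitrary degrees]{Stability and unobstructedness of syzygy bundles of arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

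\begin{abstract}
Let $E_{d_1,\ldots,d_n}$ be the syzygy bundle of general forms of degrees $d_1\le\cdots\le d_n$ on $\PP^N$, $N\ge2$. Its stability has been settled when the degrees are equal and when $n=N+1$. We settle it for all degrees, in any characteristic: $E_{d_1,\ldots,d_n}$ is stable if and only if $\sum_i d_i>(n-1)d_n$ and $\sum_i\binom{d_n-d_i+N}{N}\le\binom{d_n+N}{N}$. With the single exception of five quadrics on $\PP^2$, a stable example can then be defined by monomials.

We also decide semistability and Gieseker stability, and we find the Harder--Narasimhan filtration of $E_{d_1,\ldots,d_n}$ for every sequence of degrees. Finally, we show that stable syzygy bundles are smooth points of their moduli spaces, and we compute the dimension at these points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, $R=K[X_0,\ldots,X_N]$ with $N\ge 2$, and $\fm=(X_0,\ldots,X_N)$. Forms $f_1,\ldots,f_n\in R$ of degrees $1\le d_1\le\cdots\le d_n$ define the syzygy sheaf
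\[
\Syz(f_1,\ldots,f_n):=\ker\Big(\bigoplus_{i=1}^n\cO_{\PP^N}(-d_i)\xrightarrow{\ (f_1,\ldots,f_n)\ }\cO_{\PP^N}\Big).
\]
It is a vector bundle when the $f_i$ generate an $\fm$-primary ideal. When the forms are general we denote it by $E_{d_1,\ldots,d_n}$; this is a vector bundle for $n\ge N+1$. The following problem was raised by Brenner \cite[Section 8]{B} in connection with tight closure. It is also the problem with which Costa, Macias Marques and Mir\'o-Roig open \cite{CMM}.

\begin{problem}\label{problem}
For which $N$ and $d_1,\ldots,d_n$ is $E_{d_1,\ldots,d_n}$ (semi)stable?
\end{problem}

Most of the work on Problem \ref{problem} concerns equal degrees $d_1=\cdots=d_n=d$. In that case the general syzygy bundle is
\begin{itemize}
\item semistable for $N+1\le n\le d(N+1)$ (Hein, appendix to \cite{B});
\item stable for $N+1\le n\le\binom{d+2}{2}+N-2$ and $(N,d,n)\ne(2,2,5)$, by the main theorem of \cite{CMM};
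\item stable in the whole range $N+1\le n\le\binom{d+N}{N}$. This is due independently to Coand\u{a} \cite{C} and to Macias Marques and Mir\'o-Roig \cite{MM}; the case $(2,2,5)$ is treated in \cite{C}.
\end{itemize}
The later results of \cite{CHS} and \cite{S} on the stability of kernel bundles also concern maps whose entries all have the same degree. For unequal degrees much less is known. Bohnhorst and Spindler \cite{BS} settled the case $n=N+1$. Brenner \cite[Sections 2, 3]{B} gave criteria in ranks two and three, and he showed that semistability forces the integer
\[
e:=d_1+\cdots+d_n-(n-1)d_n
\]
to be non-negative. When $e>0$ there is a second evident obstruction: a syzygy of degree $d_n$ destabilizes, and such a syzygy exists unless
\begin{equation}\label{B}
\sum_{i=1}^n\binom{d_n-d_i+N}{N}\le\binom{d_n+N}{N}.
\end{equation}

The first goal of this paper is to prove that there are no other obstructions. This solves Problem \ref{problem} completely.

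\begin{theorem}\label{main}
Let $N\ge2$, $n\ge3$ and $1\le d_1\le\cdots\le d_n$, and put $E=E_{d_1,\ldots,d_n}$.
\begin{itemize}
\item[(a)] $E$ is stable if and only if $e>0$ and \eqref{B} holds.
\item[(b)] $E$ is semistable but not stable if and only if $e=0$.
\item[(c)] $E$ is Gieseker stable if and only if \eqref{B} holds and either $e>0$, or $e=0$ and $d_3<d_n$. In all other cases $E$ is not Gieseker semistable.
\item[(d)] Suppose that $n\ge N+1$, that $e>0$ and that \eqref{B} holds. Then some monomials of degrees $d_1,\ldots,d_n$ generate an $\fm$-primary ideal and have a stable syzygy bundle, except when $N=2$ and $(d_1,\ldots,d_n)=(2,2,2,2,2)$.
\end{itemize}
\end{theorem}

For equal degrees we have $e=d$, and \eqref{B} reads $n\le\binom{d+N}{N}$. Thus (a) and (d) extend the stability theorems of \cite{CMM}, \cite{C} and \cite{MM} to all sequences of degrees. For $e>0$, condition \eqref{B} turns out to say that general forms of the given degrees generate their ideal minimally (Corollary \ref{minimal}). Hence \emph{the syzygy bundle of general forms which are minimal generators is stable exactly when $d_1+\cdots+d_n>(n-1)d_n$}. We also obtain the Harder--Narasimhan filtration of $E_{d_1,\ldots,d_n}$ with no assumption on the degrees (Corollary \ref{HN}).

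As in \cite{CMM}, \cite{C} and \cite{MM}, we construct monomial examples and apply Brenner's combinatorial criterion. The equal degree theorem is used as an input and is not reproved. There are two new steps. The first is a monomial version of basic double linkage \cite{LR}, which raises all degrees but one and preserves stability. It solves the problem for $n\le\binom{e+N}{N}$, and it reduces the remaining cases to ideals that contain most forms of degree $d_n$. The second step treats these ideals. We place the generators of lower degree alternately along two edges of the simplex of monomials, at distances chosen so that the generators of degree $d_n$ can be taken arbitrarily.

In the last section we extend the unobstructedness theorem of \cite{CMM}, proved there for equal degrees and $N\neq3$, to all stable syzygy bundles (Theorem \ref{moduli}). For equal degrees, including $N=3$, see also \cite{FM} and \cite{MS}.

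\medskip
\noindent{\bf Notation.} The characteristic of $K$ is arbitrary. We write $\cO=\cO_{\PP^N}$ and $[k]=\{1,\ldots,k\}$, with $[0]=\emptyset$. The exponent of $X_v$ in a monomial $f$ is $\nu_v(f)$. A property holds for \emph{general} forms if it holds on a non-empty Zariski open subset of $\bigoplus_iR_{d_i}$.

\section{Syzygy sheaves and their stability. Preliminaries}

In this section we collect the results that we quote, and we put Brenner's criterion in a form suited to unequal degrees.

The slope of a non-zero torsion free sheaf $E$ on $\PP^N$ is $\mu(E)=\deg E/\rk E$, where $\deg E=c_1(E)$. We call $E$ \emph{stable} (resp.\ \emph{semistable}) if $\mu(S)<\mu(E)$ (resp.\ $\le$) for all subsheaves $S$ with $0<\rk S<\rk E$. Gieseker (semi)stability is defined in the same way, comparing $\chi(S(t))/\rk S$ with $\chi(E(t))/\rk E$ for $t\gg0$. Stability implies Gieseker stability, and Gieseker semistability implies semistability.

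Given non-zero forms $f_1,\ldots,f_n$ and $J\subset[n]$, write $f_J$ for the subfamily $(f_i)_{i\in J}$. For $|J|\geq2$ the sheaf $\Syz(f_J)\subset\Syz(f_1,\ldots,f_n)$ is reflexive of rank $|J|-1$, and
\begin{equation}\label{degree}
\deg\Syz(f_J)=\deg\gcd(f_J)-\sum_{i\in J}d_i
\end{equation}
by \cite[Lemma 2.1]{B}.

\begin{remark}\label{open}
If one family of forms of degrees $d_1,\ldots,d_n$ without common factor has a stable syzygy sheaf, then $E_{d_1,\ldots,d_n}$ is stable. Indeed, as $(f_1,\ldots,f_n)$ varies among the families without common factor, the cokernels of $\cO\to\bigoplus_i\cO(d_i)$ form a flat family of torsion free sheaves. Their duals are the syzygy sheaves. Stability is open in such a family \cite{M0}, and a torsion free sheaf is stable if and only if its dual is.
\end{remark}

We need two theorems on monomials. The first is due to Brenner \cite[Theorem 6.3]{B}; a proof in all characteristics is in \cite[Theorem 2.1]{C}.

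\begin{theorem}\label{brenner}
Let $f_1,\ldots,f_n$ be distinct monomials without common factor. Every subsheaf $S\subset\Syz(f_1,\ldots,f_n)$ of rank $s\geq1$ satisfies
\[
\mu(S)\le\max\{\mu(\Syz(f_J)) : 2\le|J|\le s+1\}.
\]
\end{theorem}

The second is the solution of the equal degree case. It is the main theorem of \cite{MM}, and it is stated as Theorems 3 and 4 in \cite{C}, the case $N=2$ coming from \cite{CMM}. The last assertion is \cite[Example 1.3]{C}.

\begin{theorem}\label{equal}
Let $N\ge2$, $d\geq1$ and $N+1\le n\le\binom{d+N}{N}$, with $(N,d,n)\ne(2,2,5)$. Then there are $n$ monomials of degree $d$ which generate an $\fm$-primary ideal and have a stable syzygy bundle. Moreover, the syzygy bundle of five general quadrics on $\PP^2$ is stable.
\end{theorem}

We now change parameters.

\begin{definition}\label{gooddef}
Let $n\ge3$, $e\ge1$ and $a_1,\ldots,a_n\ge0$ be integers. Put $a_J=\sum_{i\in J}a_i$ and $D=e+a_{[n]}$. A family of monomials $f_1,\ldots,f_n$ has \emph{type} $(e;a_1,\ldots,a_n)$ if $\deg f_i=D-a_i$ for all $i$. For $\emptyset\ne J\subset[n]$ put
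\[
c_J:=D-\deg\gcd(f_J)-a_J .
\]
The family is \emph{good} if it has no common factor and
\begin{equation}\label{good}
\frac{|J|-1}{n-1}<\frac{c_J}{e}\qquad\text{for all }J\subsetneq[n]\text{ with }|J|\ge2 .
\end{equation}
\end{definition}

Degrees $d_1\le\cdots\le d_n$ with $e>0$ correspond to the type given by $D=d_n$ and $a_i=d_n-d_i$. Note that \eqref{good} is automatic for those $J$ with $c_J\ge e$.

\begin{proposition}\label{criterion}
A family of monomials of type $(e;a_1,\ldots,a_n)$ without common factor has a stable syzygy sheaf if and only if it is good.
\end{proposition}

\begin{proof}
By \eqref{degree}, $\Syz(f_J)(D)$ has degree $-c_J$, and $c_{[n]}=e$. So \eqref{good} says that $\mu(\Syz(f_J))<\mu(\Syz(f_1,\ldots,f_n))$, which is necessary for stability. Conversely, in a good family no member divides another, because $f_j\mid f_i$ gives $c_{\{i,j\}}=-a_i\le0$. In particular the monomials are distinct, and Theorem \ref{brenner} applies.
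\end{proof}

\begin{notation}\label{Q}
Put $Q(t)=\binom{t+N}{N}-1$. A monomial of degree $D-t$ has $Q(t)+1$ monomial multiples of degree $D$; they form a simplex of side $t$ inside the simplex of all monomials of degree $D$. For $J\subset[n]$ and $c\ge0$ we set
\[
r_J(c):=Q(c+a_J)-\sum_{i\in J}Q(a_i),\qquad w(J):=r_J(0).
\]
With $a_i=d_n-d_i$ and $e\ge0$, condition \eqref{B} becomes
\begin{equation}\label{B2}
n-1\le r_{[n]}(e).
\end{equation}
\end{notation}

We have $Q(0)=0$ and $Q(1)=N$. Since $N\ge2$, the increments $Q(t)-Q(t-1)=\binom{t+N-1}{N-1}$ are strictly increasing. This has the following consequences, for non-negative integer arguments.
\begin{itemize}
\item[(Q1)] For $c\ge1$, the difference $Q(s+c)-Q(s)$ is strictly increasing in $s$.
\item[(Q2)] The quotient $\big(Q(s+c)-Q(s)\big)/c$ is increasing in $c\ge1$. In particular $Q(c)\ge2c$.
\item[(Q3)] The function $Q(c+x_1+\cdots+x_k)-\sum_iQ(x_i)$ is non-decreasing in each $x_i$, and strictly increasing if $c\ge1$. In particular $r_J(c)$ does not decrease when $J$ is enlarged, and
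\[
r_J(e)\ge Q(e)+\#\{i\in J: a_i>0\}\qquad\text{for }e\ge1 .
\]
\end{itemize}

\section{The monomial case. Stability}

The goal of this section is to construct good families of all types that satisfy \eqref{B2}. We first describe two operations on good families. We then give three constructions, according to the position of $n-1$ in the chain
\[
Q(e)=r_{[0]}(e)\le r_{[1]}(e)\le\cdots\le r_{[n]}(e).
\]

If $\ell$ is a linear form not dividing $f_1$, then
\[
\Syz(f_1,\ell f_2,\ldots,\ell f_n)\cong\Syz(f_1,\ldots,f_n)(-1).
\]
This is the operation on generators that occurs in a basic double link. It leaves the class of monomials when $f_1$ involves all the variables. The next lemma is a substitute that is always available.

\begin{lemma}\label{grow}
If there is a good family of type $(e;a_1,\ldots,a_n)$, then there is a good family of type $(e;a'_1,\ldots,a'_n)$ whenever $a'_i\ge a_i$ for all $i$.
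\end{lemma}

\begin{proof}
It is enough to increase one $a_i$ by $1$, so that $D$ becomes $D+1$. Let $f_1,\ldots,f_n$ be good. For $j\ne i$ the monomial $f_j$ does not divide $f_i$. Hence there is a least index $v(j)$ such that $\nu_{v(j)}(f_j)\ge\nu_{v(j)}(f_i)$. Put
\[
f'_i=f_i,\qquad f'_j=X_{v(j)}f_j\quad(j\ne i).
\]
This family has the required type. Let $c'_J$ be its invariants.

Suppose that $i\in J$. We have only raised exponents that were at least the corresponding exponent of $f_i$. So $\gcd(f'_J)=\gcd(f_J)$ and $c'_J=c_J$. In particular the new family has no common factor.

Suppose that $i\notin J$. Each exponent of $\gcd(f_J)$ grows by at most $1$. Assume that one of them grows, and let $v$ be the least index for which this happens. An element $j\in J$ with $\nu_v(f_j)$ minimal must then have $v(j)=v$, so this minimum is at least $\nu_v(f_i)$. It follows that $v(j)\le v$ for \emph{all} $j\in J$. Hence no exponent of index larger than $v$ changes. In every case $\deg\gcd(f'_J)\le\deg\gcd(f_J)+1$, that is, $c'_J\ge c_J$.

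Since $e$ and $n$ are unchanged, \eqref{good} still holds.
\end{proof}

\begin{lemma}\label{primary}
Let $n\ge N+1$. If there is a good family of type $(e;a_1,\ldots,a_n)$, then there is one that generates an $\fm$-primary ideal.
\end{lemma}

\begin{proof}
Let $0\le v\le N$, and suppose that we have a good family in which $v$ chosen members are powers of $X_0,\ldots,X_{v-1}$. These do not involve $X_v$, and $n>v$. So the maximum of $\nu_v$ on the family is attained at some other member $f_i$. Replace $f_i$ by $X_v^{\deg f_i}$.

Let $i\in J$ and $|J|\ge2$. The new greatest common divisor of the members indexed by $J$ is a power $X_v^t$. For $j\in J\setminus\{i\}$ we have $t\le\nu_v(f_j)\le\nu_v(f_i)$. Thus $X_v^t$ divides the old greatest common divisor. Therefore no $c_J$ decreases and no common factor appears, so the new family is good. After $N+1$ such steps it contains a power of each variable.
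\end{proof}

We turn to the three constructions.

\begin{proposition}\label{k0}
Let $n\ge3$ and $n-1\le Q(e)$. There is a good family of type $(e;0,\ldots,0)$ if $(N,e,n)\ne(2,2,5)$. For $(N,e,n)=(2,2,5)$ there is a good family of type $(2;1,0,0,0,0)$.
\end{proposition}

\begin{proof}
For $n\ge N+1$ the first assertion is Theorem \ref{equal} together with Proposition \ref{criterion}. For $n\le N$ take $X_0^e,\ldots,X_{n-1}^e$, where $c_J=e$ whenever $|J|\ge2$.

For the second assertion take $X_0^2,\,X_1^3,\,X_1^2X_2,\,X_1X_2^2,\,X_2^3$, with $D=3$. Let $|J|\ge2$. If $1\in J$, then $c_J=2=e$. If $1\notin J$, then $c_J\ge|J|-1$. In both cases \eqref{good} holds.
\end{proof}

\begin{proposition}\label{k1}
Let $a\ge1$ and $Q(e)<n-1\le Q(e+a)-Q(a)$. Then there is a good family of type $(e;a,0,\ldots,0)$.
\end{proposition}

\begin{proof}
Here $D=e+a$. Take $f_1=X_0^e$. There are $Q(D)-Q(a)\ge n-1$ monomials of degree $D$ not divisible by $f_1$. List them by increasing exponent of $X_0$, and let $f_2,\ldots,f_n$ be the first $n-1$ of them. For $0\le t<e$, let $m_t$ be the number of $f_2,\ldots,f_n$ with $\nu_0=t$.

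The number of all monomials of degree $D$ with $\nu_0=t$ is $\binom{D-t+N-1}{N-1}$, which is strictly decreasing in $t$. Therefore $m_0>0$, and
\begin{equation}\label{layers}
m_0>m_1\ge\cdots\ge m_{e-1}\qquad\text{if }e\ge2 .
\end{equation}
As $m_0>0$, the family has no common factor. Let $|J|\ge2$, and assume that $c:=c_J<e$.

If $1\notin J$, then $f_J$ consists of distinct multiples of degree $D$ of a monomial of degree $D-c$. So $c\geq1$, and (Q2) gives
\[
|J|-1\le Q(c)\le\frac ce\,Q(e)<\frac ce\,(n-1).
\]

If $1\in J$, then $\gcd(f_J)=X_0^t$ with $t=e-c$ and $1\le t\le e-1$. By \eqref{layers},
\[
|J|-1\le m_t+\cdots+m_{e-1}<\frac{e-t}{e}\,(m_0+\cdots+m_{e-1})=\frac ce\,(n-1).
\]
So \eqref{good} holds in both cases.
\end{proof}

For the third construction we first place the generators of degree less than $D$. The numbers $c_J$ are defined for them as in Definition \ref{gooddef}.

\begin{lemma}\label{zigzag}
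Let $k\ge2$, $e\ge1$ and $a_1\ge\cdots\ge a_k\ge1$. Put $\sigma_q=a_{[q]}$, $D=e+\sigma_k$ and $W=w([k-1])$. There are monomials $f_1,\ldots,f_k\in K[X_0,X_1,X_2]$ of degrees $D-a_i$, without common factor, such that for every $J\subset[k]$ with $|J|\ge2$:
\begin{itemize}
\item[(i)] $c_J\ge1$;
\item[(ii)] if $c_J<e$, then $a_J\le\sigma_{k-1}$ and $e\,w(J)\le c_JW$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=2$ take $f_1=X_0^{D-a_1}$ and $f_2=X_2^{D-a_2}$, so that $c_{\{1,2\}}=e$.

Let $k\ge3$. By (Q1) and (Q3) we have $0=w([1])<w([2])\le\cdots\le w([k-1])=W$. Define
\[
g_q=\Big\lceil\frac{e\,w([q])}{W}\Big\rceil\quad(1\le q\le k-1),\qquad g_k=e .
\]
Then $0=g_1<g_2\le\cdots\le g_{k-1}=g_k=e$. Let $Y_q=X_1$ for $q$ odd and $Y_q=X_2$ for $q$ even, and put
\[
f_q=X_0^{\,D-\sigma_q-g_q}\;Y_q^{\,\sigma_{q-1}+g_q}\qquad(1\le q\le k).
\]
This is a monomial of degree $D-a_q$. As $q$ grows, the first exponent decreases and the second increases. Moreover, $f_1$ is a power of $X_0$ and $f_k$ is a power of $Y_k$, so there is no common factor.

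Let $J\subset[k]$ with $|J|\ge2$, and put $p=\min J$ and $q=\max J$. We distinguish two cases.

\smallskip
\noindent{\bf Case 1:} $J$ contains both an odd and an even index. Then $\gcd(f_J)=X_0^{D-\sigma_q-g_q}$, and so
\[
c_J=\sigma_q-a_J+g_q\ge g_q\ge1 .
\]
If $c_J<e$, then $q<k-1$. Hence $a_J\le\sigma_{k-1}$ and
\[
e\,w(J)\le e\,w([q])\le g_qW\le c_JW .
\]

\smallskip
\noindent{\bf Case 2:} all indices in $J$ have the same parity. Then
\[
\gcd(f_J)=X_0^{D-\sigma_q-g_q}\,Y_p^{\sigma_{p-1}+g_p}.
\]
Since $p<q-1$, $q-1\notin J$ and $a_{q-1}\ge1$, we get
\begin{equation}\label{skip}
c_J=(\sigma_q-\sigma_{p-1}-a_J)+g_q-g_p\ge1+g_q-g_p .
\end{equation}
This proves (i).

Put $q'=\min(q,k-1)$, so that $g_{q'}=g_q$. If $q<k$, let $J'=J$. If $q=k$, let $J'$ be obtained from $J$ by replacing $k$ with $k-1$. In both cases $J'\subset\{p,\ldots,q'\}$. As $a_{k-1}\ge a_k$, we have $a_J\le a_{J'}\le\sigma_{k-1}$. By (Q3),
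\[
w(J)\le w(J')\le w(\{p,\ldots,q'\}).
\]
Next, put $u=\sigma_{q'}-\sigma_p$. Since $a_p\le\sigma_p$, (Q1) gives
\begin{align*}
w(\{p,\ldots,q'\})&=Q(a_p+u)-Q(a_p)-\sum_{p<i\le q'}Q(a_i)\\
&\le Q(\sigma_p+u)-Q(\sigma_p)-\sum_{p<i\le q'}Q(a_i)=w([q'])-w([p]).
\end{align*}
Finally, $e\,w([q'])\le g_qW$ and $e\,w([p])>(g_p-1)W$. Together with \eqref{skip}, this yields
\[
e\,w(J)\le(1+g_q-g_p)W\le c_JW .\qedhere
\]
\end{proof}

\begin{proposition}\label{k2}
Let $2\le k\le n$ and $a_1\ge\cdots\ge a_k\ge1$, and suppose that
\[
r_{[k-1]}(e)<n-1\le r_{[k]}(e).
\]
Then there is a good family of type $(e;a_1,\ldots,a_k,0,\ldots,0)$.
\end{proposition}

\begin{proof}
Take $f_1,\ldots,f_k$ as in Lemma \ref{zigzag}, and keep the notation of that lemma. For $i<j\le k$ the least common multiple of $f_i$ and $f_j$ has degree $D+c_{\{i,j\}}>D$. So no monomial of degree $D$ is divisible by two of them. The number of monomials of degree $D$ outside the ideal $(f_1,\ldots,f_k)$ is therefore
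\[
Q(D)+1-\sum_{i=1}^k\big(Q(a_i)+1\big)=r_{[k]}(e)+1-k\ge n-k .
\]
Let $f_{k+1},\ldots,f_n$ be \emph{any} $n-k$ of these monomials, and set $a_i=0$ for $i>k$. The resulting family has no common factor. We check \eqref{good}.

Let $J\subsetneq[n]$ with $|J|\ge2$, and put $c=c_J$ and $J_+=J\cap[k]$. We may assume that $c<e$. We claim that
\begin{equation}\label{claim}
c\ge0,\qquad a_J\le\sigma_{k-1},\qquad e\,w(J_+)\le cW .
\end{equation}
If $J_+\neq\emptyset$, then $c\ge c_{J_+}$, because $a_J=a_{J_+}$ and $\gcd(f_J)$ divides $\gcd(f_{J_+})$. So for $|J_+|\ge2$ the claim follows from Lemma \ref{zigzag}. For $|J_+|\le1$ it is clear, since then $c\geq0$, $a_J\le a_1$ and $w(J_+)=0$.

For $i\in J$, consider the set of monomials of degree $D$ divisible by $f_i$. These sets are pairwise disjoint, and they consist of multiples of $\gcd(f_J)$, which has degree $D-c-a_J$. Counting them gives
\[
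\sum_{i\in J}\big(Q(a_i)+1\big)\le Q(c+a_J)+1,
\]
that is,
\[
|J|-1\le w(J_+)+Q(c+a_J)-Q(a_J).
\]
We now apply \eqref{claim} and (Q1), and then (Q2) with $c<e$:
\begin{align*}
|J|-1&\le\frac ce\,W+Q(c+\sigma_{k-1})-Q(\sigma_{k-1})\\
&\le\frac ce\Big(W+Q(e+\sigma_{k-1})-Q(\sigma_{k-1})\Big)=\frac ce\,r_{[k-1]}(e).
\end{align*}
As $|J|\ge2$, this forces $c>0$. Since $r_{[k-1]}(e)<n-1$, inequality \eqref{good} follows.
\end{proof}

\begin{example}
Let $N=2$, $e=3$ and $(a_1,\ldots,a_4)=(2,1,1,1)$, so that $D=8$. Then $w([2])=2$, $W=5$ and $(g_1,\ldots,g_4)=(0,2,3,3)$. Lemma \ref{zigzag} gives the monomials
\[
X_0^6,\qquad X_0^3X_2^4,\qquad X_0X_1^6,\qquad X_2^7 .
\]
Here $r_{[3]}(3)=26$ and $r_{[4]}(3)=33$. There are $30$ monomials of degree $8$ outside the ideal generated by these four. Adding any $24$ or more of them, we obtain a stable syzygy sheaf.
\end{example}

The three constructions combine as follows.

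\begin{theorem}\label{monomial}
Let $n\ge3$, $e\ge1$ and $a_1\ge\cdots\ge a_n\ge0$. Suppose that $n-1\le r_{[n]}(e)$ and $(N,e,n,a_1)\ne(2,2,5,0)$. Then there is a good family of type $(e;a_1,\ldots,a_n)$. If $n\ge N+1$, it can be chosen to generate an $\fm$-primary ideal.
\end{theorem}

\begin{proof}
Let $k\ge0$ be the least integer with $n-1\le r_{[k]}(e)$. If $k\ge1$, then $r_{[k-1]}(e)<r_{[k]}(e)$, so $a_k\ge1$. Apply Proposition \ref{k0}, \ref{k1} or \ref{k2}, according as $k=0$, $k=1$ or $k\ge2$. In each case we get a good family of a type $(e;a'_1,\ldots,a'_n)$ with $a'_i\le a_i$ for all $i$. Now use Lemma \ref{grow}, and then Lemma \ref{primary} if $n\ge N+1$.
\end{proof}

\begin{remark}\label{exception}
The excluded case is a true exception. Five distinct quadratic monomials that generate an $\fm$-primary ideal of $K[X_0,X_1,X_2]$ include, after renaming the variables, $X_0^2$, $X_0X_1$ and $X_0X_2$. For this subfamily $c_J=1$, and both sides of \eqref{good} equal $1/2$.
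\end{remark}

\section{The case of general forms}

In this section we prove Theorem \ref{main} and describe the unstable cases. Let $f_1,\ldots,f_n$ be general forms of degrees $1\le d_1\le\cdots\le d_n$, with $n\geq3$. We put
\[
D=d_n,\qquad a_i=D-d_i,\qquad k=\#\{i:a_i>0\},\qquad F=E_{d_1,\ldots,d_n}(D).
\]
Then $e=D-a_{[n]}$, and $F$ has rank $n-1$ and degree $-e$. Moreover,
\begin{equation}\label{H0}
H^0(F)=\ker\Big(\bigoplus_{i=1}^nR_{a_i}\longrightarrow R_D\Big).
\end{equation}
In particular $H^0(F)\ne0$ if \eqref{B} fails.

\begin{proof}[Proof of Theorem \ref{main}]
We argue according to the sign of $e$.

\smallskip
\noindent{\bf Case 1:} $e<0$. The subsheaf $\Syz(f_1,\ldots,f_{n-1})(D)$ of $F$ has degree $-e>0$ and rank $n-2$. So $F$ is not semistable.

\smallskip
\noindent{\bf Case 2:} $e>0$. If \eqref{B} fails, then $\cO\subset F$. Since $\mu(F)<0$, the sheaf $F$ is not semistable.

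Suppose that \eqref{B} holds. If $N=2$ and the degrees are $(2,2,2,2,2)$, then $F$ is stable by the last assertion of Theorem \ref{equal}. Otherwise, by \eqref{B2}, Theorem \ref{monomial} gives a good family of monomials of degrees $d_1,\ldots,d_n$, which is $\fm$-primary if $n\ge N+1$. Its syzygy sheaf is stable by Proposition \ref{criterion}, and so $F$ is stable by Remark \ref{open}. Together with Remark \ref{exception}, this also proves (d).

\smallskip
\noindent{\bf Case 3:} $e=0$. Now $a_{[n]}=D$ and every $a_i<D$, so $2\le k\le n-1$. The subsheaf $F_+=\Syz(f_1,\ldots,f_k)(D)$ has degree $0$, and there is an exact sequence
\begin{equation}\label{Fplus}
0\longrightarrow F_+\longrightarrow F\longrightarrow\cO^{\,n-k}.
\end{equation}
If $k=2$, then $F_+\cong\cO$. If $k\ge3$, consider the degrees $d_1,\ldots,d_k$ on their own. Their invariant is
\[
e'=d_1+\cdots+d_k-(k-1)d_k=(k-1)(D-d_k)\ge k-1 .
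\]
Since $k-1\le Q(e')$, they satisfy \eqref{B2} by (Q3). So $F_+$ is stable by Case 2. For every $k$, sequence \eqref{Fplus} now shows that $F$ has no subsheaf of positive degree. Thus $F$ is semistable. It is not stable, because it contains $F_+$. This completes the proof of (a) and (b).

\smallskip
It remains to prove (c) when $e=0$. Note that $d_3<d_n$ means $k\ge3$. Put $\gamma=\sum_{i<j}a_ia_j>0$. Let $S$ be the twist by $D$ of the syzygy sheaf of $f_1,\ldots,f_k$ and some forms of degree $D$. Assume that these forms together have no common zeros in codimension two. This holds for $S=F$, and it always holds if $k\ge3$. Then $c_1(S)=0$ and
\[
\ch_2(S)=\tfrac12\Big(\sum_ia_i^2-D^2\Big)=-\gamma .
\]
By Riemann--Roch,
\begin{equation}\label{RR}
\frac{\chi(S(t))}{\rk S}=\chi(\cO(t))-\frac{\gamma}{\rk S}\cdot\frac{t^{N-2}}{(N-2)!}+\text{terms of lower degree}.
\end{equation}
If $k=2$ or \eqref{B} fails, then $\cO\subset F$. By \eqref{RR}, $F$ is then not Gieseker semistable.

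Suppose that $k\ge3$ and that \eqref{B} holds. As $F_+$ is stable of degree $0$ and rank at least $2$, it has no sections. So $\bigoplus_{i\le k}R_{a_i}\to R_D$ is injective. By \eqref{B}, the general forms $f_{k+1},\ldots,f_n$ are linearly independent modulo its image. Hence $H^0(F)=0$ by \eqref{H0}.

Let $S\subset F$ be a saturated subsheaf of degree $0$ with $0<\rk S<\rk F$. It is reflexive. Let $T$ be its image in $\cO^{n-k}$. Both $S\cap F_+$ and $T$ have degree at most $0$, so both have degree $0$. If $T$ has rank $s$, its determinant is therefore given by a constant decomposable vector of $\bigwedge^sK^{n-k}$. Thus there is an $s$-dimensional subspace $V\subset K^{n-k}$ such that $T\subset V\otimes\cO$, with equality outside codimension two.

If $S\cap F_+=0$, then $T\cong S$ is reflexive. So $S\cong V\otimes\cO$, which contradicts $H^0(F)=0$. Hence $S\cap F_+\ne0$. As $F_+$ is stable and $S$ is saturated, we get $F_+\subset S$. Then $S$ is the inverse image of $V\otimes\cO$ in $F$, since it is saturated and has the same rank as that inverse image. In other words,
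\[
S=\Syz(f_1,\ldots,f_k,h_1,\ldots,h_s)(D),
\]
where $h_1,\ldots,h_s$ are the linear combinations of $f_{k+1},\ldots,f_n$ given by a basis of $V$. So \eqref{RR} applies to both $S$ and $F$. As $\rk S<\rk F$, we obtain $\chi(S(t))/\rk S<\chi(F(t))/\rk F$ for $t\gg0$. Therefore $F$ is Gieseker stable.
\end{proof}

We can now interpret condition \eqref{B}.

\begin{corollary}\label{minimal}
Suppose that $e>0$. General forms of degrees $d_1,\ldots,d_n$ are minimal generators of their ideal if and only if \eqref{B} holds. If \eqref{B} fails, put $n_0=r_{[n]}(e)+1<n$. Then
\[
E_{d_1,\ldots,d_n}\cong\cO(-d_n)^{\,n-n_0}\oplus E_{d_1,\ldots,d_{n_0}},
\]
and the last summand is stable, with slope strictly between $-d_n-1$ and $-d_n$.
\end{corollary}

\begin{proof}
If \eqref{B} holds, then $F$ is stable of negative degree, so $H^0(F)=0$. There are then no syzygies of degree at most $d_n$, and the generators are minimal.

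Suppose that \eqref{B} fails. By (Q3) and (Q2) we have $n_0-1\ge Q(e)+k\ge2e+k$. Hence $n_0\ge3$ and $d_{n_0}=D$. The sequence $d_1,\ldots,d_{n_0}$ has the same invariant $e$, and it satisfies \eqref{B} with equality. So its syzygy sheaf is stable, of slope $-D-e/(n_0-1)$, and $0<e/(n_0-1)<1$. By \eqref{H0} applied to this shorter sequence, the ideal $(f_1,\ldots,f_{n_0})$ contains $R_D$. Thus $f_{n_0+1},\ldots,f_n$ are redundant, and each of them splits off a summand $\cO(-D)$.
\end{proof}

For $2\le j\le n$, put $E_j=\Syz(f_1,\ldots,f_j)$ and $e_j=d_1+\cdots+d_j-(j-1)d_j$. We have
\[
e_2=d_1>0,\qquad e_{j+1}=e_j-(j-1)(d_{j+1}-d_j)\le e_j .
\]
Let $\ell$ be the largest index with $e_\ell\ge0$.

\begin{corollary}\label{HN}
Let $\ell=j_0<j_1<\cdots<j_s=n$ be the indices $j\ge\ell$ such that $j=n$ or $d_j<d_{j+1}$. If $\ell=2$, or $e_\ell=0$, or $d_1,\ldots,d_\ell$ satisfy \eqref{B}, then the Harder--Narasimhan filtration of $E_{d_1,\ldots,d_n}$ is
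\[
0\subset E_{j_0}\subset E_{j_1}\subset\cdots\subset E_{j_s}.
\]
Otherwise it is this filtration with one more term inserted before $E_\ell$, namely the summand $\cO(-d_\ell)^{\ell-n_0}$ given by Corollary \ref{minimal} for the degrees $d_1,\ldots,d_\ell$.
\end{corollary}

\begin{proof}
If $\ell<n$, then $e_{\ell+1}<0\le e_\ell$, so indeed $d_\ell<d_{\ell+1}$. For $t\ge1$ the quotient $E_{j_t}/E_{j_{t-1}}$ embeds in $\cO(-d_{j_t})^{j_t-j_{t-1}}$, and by \eqref{degree} it has the same rank and degree. Hence it is semistable of slope $-d_{j_t}$. These slopes are strictly decreasing.

Under the first set of hypotheses, $E_\ell$ is a line bundle or is semistable by Theorem \ref{main}. If $\ell<n$, the inequality $e_{\ell+1}<0$ says precisely that $\mu(E_\ell)>-d_{\ell+1}$.

In the remaining case, Corollary \ref{minimal} gives $E_\ell$ two semistable factors. The first has slope $-d_\ell$. The second has slope smaller than $-d_\ell$ and larger than $-d_\ell-1$, hence larger than $-d_{\ell+1}$ if $\ell<n$.
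\end{proof}

\section{Moduli spaces of syzygy bundles}

Let $n\ge N+1$, and let $E$ be the syzygy bundle of any forms of degrees $d_1,\ldots,d_n$ that generate an $\fm$-primary ideal. Suppose that $E$ is Gieseker stable; Theorem \ref{main} says exactly for which degrees the general such bundle has this property. Let $M$ be Maruyama's moduli space of Gieseker stable sheaves with the Hilbert polynomial of $E$. We use two standard facts \cite{M1}, \cite[Section 4.5]{HL}: the tangent space of $M$ at $[E]$ is $\Ext^1(E,E)$, and $M$ is smooth at $[E]$ if $\Ext^2(E,E)=0$. The computation below follows the one made for equal degrees in \cite{CMM}. For $N\ge3$ the vanishing of $\Ext^2$ is replaced by the surjectivity of the Kodaira--Spencer map; compare \cite{FM}.

\begin{theorem}\label{moduli}
The space $M$ is smooth at $[E]$, of dimension
\[
\sum_{i=1}^n\binom{d_i+N}{N}-\sum_{\substack{1\le i,j\le n\\ d_j\le d_i}}\binom{d_i-d_j+N}{N}\qquad\text{if }N\ge3,
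\]
and of dimension
\[
\sum_{i=1}^n(d_i^2+2)-n^2-\sum_{i<j}(d_i-d_j)^2\qquad\text{if }N=2 .
\]
If $N\ge3$, the Gieseker stable syzygy bundles of degrees $d_1,\ldots,d_n$ form an open subset of $M$, whose closure is a unirational irreducible component.
\end{theorem}

\begin{proof}
Put $A=\bigoplus_i\cO(-d_i)$. We have the exact sequences
\[
0\to E\to A\to\cO\to0\qquad\text{and}\qquad 0\to\cO\to A^\vee\to E^\vee\to0 .
\]

Let $N=2$. By Serre duality and stability, $\Ext^2(E,E)\cong\Hom(E,E(-3))^*=0$. So $M$ is smooth at $[E]$, of dimension
\[
1-\chi(E,E)=\chi(A,\cO)+\chi(\cO,A)-\chi(A,A).
\]
The formula follows from the identity $\chi(\cO(t))+\chi(\cO(-t))=t^2+2$.

Let $N\ge3$. Line bundles have no $H^1$ and no $H^2$, so the second sequence gives
\begin{gather*}
\Ext^1(E,A)=0,\qquad \Hom(E,A)\cong\Hom(A,A),\\
\Hom(E,\cO)\cong\Hom(A,\cO)/K .
\end{gather*}
Since $E$ is simple, applying $\Hom(E,-)$ to the first sequence yields the exact sequence
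\[
0\to K\to\Hom(A,A)\to\Hom(A,\cO)/K\to\Ext^1(E,E)\to0 .
\]
Thus $\dim\Ext^1(E,E)=\dim\Hom(A,\cO)-\dim\Hom(A,A)$, which is the stated number.

Let $U\subset\Hom(A,\cO)$ be the open set of epimorphisms with Gieseker stable kernel, and let $\pi:U\to M$ be the classifying morphism. Up to sign, the differential of $\pi$ is the map $\Hom(A,\cO)\to\Ext^1(E,E)$ in the last sequence. So it is surjective at every point of $U$. Near $[E]$, embed $M$ as a closed subscheme of a smooth variety $Z$ of dimension $\dim\Ext^1(E,E)$. Since $U$ is smooth, the induced map to $Z$ is smooth at the given point of $U$. It factors through $M$, so $M=Z$ near $[E]$. Hence $M$ is smooth at $[E]$ and $\pi$ is a smooth morphism. In particular $\pi(U)$ is open, irreducible and unirational.
\end{proof}

For $d_1=\cdots=d_n=d$ the two formulas reduce to $n\binom{d+N}{N}-n^2$ and $n\binom{d+2}{2}+n\binom{d-1}{2}-n^2$, which are the dimensions found in \cite{CMM}.

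\end{document}
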